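\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pop}{\mathsf P}
\newcommand{\Vop}{\mathsf V}
\newcommand{\Lop}{\mathsf L}
\newcommand{\Kop}{\mathsf K}
\newcommand{\Fop}{\mathsf F}
\newcommand{\Sop}{\mathsf S}
\newcommand{\cF}{\mathcal F}
\newcommand{\tF}{\tilde{\mathcal F}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}

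\title{Critical points of the $G_2$-Hilbert functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every critical point of the volume-normalized $G_2$-Hilbert functional is a saddle point of infinite index and coindex. If the critical value is non-positive, as it is for nearly $G_2$-structures, the critical point is the unique global minimum in its conformal class. We construct critical points of each sign that are neither torsion-free nor nearly $G_2$, including a critical point of the unnormalized functional on $S^3\times T^4$. Finally, we minimize the functional in every conformal class. Torsion-free structures locally maximize this minimum, and at a nearly $G_2$-structure we count exactly the directions in which it increases to second order.
\end{abstract}

\maketitle

\section{Introduction}

Variational principles are one of the main ways to single out preferred $G_2$-structures on a $7$-manifold. The model from Riemannian geometry is the volume-normalized Einstein--Hilbert functional. All its critical points are saddle points \cite[Chapter 4]{besse}, and each of them minimizes the functional in its conformal class, by Obata \cite{Obata} and the solution of the Yamabe problem.

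Gianniotis and Zacharopoulos \cite{GZ} proposed a counterpart in $G_2$-geometry. For a $G_2$-structure $\varphi$ with metric $g$ and torsion $T$ on a closed connected $7$-manifold $M$, their \emph{$G_2$-Hilbert functional} and its normalization are
$$\cF(\varphi)=\int_M\Big(\frac16\scal-\frac13|T|^2-\frac16(\tr T)^2\Big)d\mu,\qquad \tF(\varphi)=\vol(g)^{-\frac57}\cF(\varphi).$$
Critical points of $\tF$ are called \emph{static}. To a static structure we attach the constant
$$\lambda=\frac57\,\frac{\cF(\varphi)}{\vol(g)},$$
so that the critical points of $\cF$ itself are the static structures with $\lambda=0$. The examples in \cite{GZ} are the structures with $T=cg$ for a constant $c$, which have $\lambda=-\frac52c^2$. For these, the second variation is computed explicitly, with the following consequence. We write $[\varphi]$ for the conformal class of $\varphi$.

\begin{theorem}[{\cite[Theorem 6.1]{GZ}}]\label{thm:GZ}
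A torsion-free or nearly $G_2$-structure $\varphi$ is a saddle point of $\tF$, and a local minimum of $\tF$ on $[\varphi]$.
\end{theorem}

In the torsion-free case the minimum is global \cite[Proposition 6.6]{GZ}. Our main result removes the assumption on the torsion from the first assertion of Theorem \ref{thm:GZ}, and makes the second one global whenever $\lambda\leq0$.

\begin{theorem}\label{thm:main}
Let $\varphi$ be any static $G_2$-structure of unit volume on $M$.
\begin{enumerate}
\item The second variation of $\tF$ is positive definite on a subspace of finite codimension in the conformal deformations. It is negative definite on a subspace of finite codimension in the $G_2$-transverse-traceless deformations. Both subspaces are infinite-dimensional, so $\varphi$ is a saddle point of infinite index and coindex.
\item If $\lambda\leq 0$, then for every smooth $v>0$ with $\int_M v^{14/5}d\mu=1$,
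\begin{equation}\label{eqn:gap}
\tF(v^{6/5}\varphi)\geq\tF(\varphi)+\frac{12}{25}\int_M|\nabla v|^2d\mu.
\end{equation}
Up to scaling, $\varphi$ is the unique minimum and the only critical point of $\tF$ on $[\varphi]$.
\item If $\lambda>0$, let $\mu_1$ be the first positive eigenvalue of $-\Delta$ on functions. Then $\varphi$ is a local minimum of $\tF$ on $[\varphi]$ if $\mu_1>\frac73\lambda$, and it is not if $\mu_1<\frac73\lambda$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} raises the question whether there are static structures besides those of Theorem \ref{thm:GZ}. The known results about critical points of $\cF$ are all rigidity statements. Such a critical point is torsion-free if it is closed, co-closed or scalar flat \cite[Proposition 4.6]{GZ}, and Saavedra \cite{Saavedra} finds only trivial stationary points in two circle-invariant families. In Section \ref{sec:examples} we show that new static structures occur with all three signs of $\lambda$.

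\begin{theorem}\label{thm:examples}
The following manifolds carry static $G_2$-structures that are neither torsion-free nor nearly $G_2$.
\begin{enumerate}
\item The unit circle bundle of the canonical bundle of any compact K\"ahler--Einstein threefold of negative scalar curvature, with $\lambda<0$.
\item The manifold $S^3\times T^4$, with $\lambda=0$. In particular, critical points of $\cF$ need not be torsion-free.
\item Every Aloff--Wallach space $N_k$, $k=(k_1,k_2,k_3)$, with $\lambda>0$. If $k_1k_2k_3\neq0$, this structure satisfies $\mu_1>\frac73\lambda$.
\end{enumerate}
\end{theorem}

This has consequences for the two Ricci-like flows introduced in \cite{GZ}. The explicit solutions found in \cite{GZ} and by Dwivedi--Singhal \cite{DS} exist for all positive times. In contrast, the structures in (3) shrink to a point in finite time along both flows. The structure in (2) is a fixed point of both flows with non-zero torsion. See Corollary \ref{cor:flows}.

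In Section \ref{sec:yamabe} we describe the saddle more precisely, through the \emph{$G_2$-Yamabe constant}
$$\cY(\varphi)=\inf_{[\varphi]}\tF.$$
Its second order behaviour at a static structure is measured by the \emph{reduced Hessian}, the infimum of the second variation over conformal corrections of a given deformation.

\begin{theorem}\label{thm:yamabe}
\begin{enumerate}
\item The infimum $\cY(\varphi)$ is attained in every conformal class of $G_2$-structures.
\item Every torsion-free $G_2$-structure has a $C^\infty$-neighbourhood on which $\cY\leq0$, with equality exactly at the structures that are conformal to torsion-free ones. If $M$ has no metric of positive scalar curvature, this holds on the space of all $G_2$-structures.
\item Let $\varphi$ be nearly $G_2$, normalized so that $T=g$. The maximal dimension of a subspace on which the reduced Hessian is positive definite is
$$\iota=\sum_{2\leq\nu<9/2}\dim\{X\in\Omega^1:\curl X=\nu X\}+\sum_{1<q<2}\dim\{h\in\mathcal S^2:\curl h=qh\}.$$
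If $\iota>0$, in particular if $\varphi$ has a non-zero infinitesimal automorphism, then $\varphi$ is not a local maximum of $\cY$.
\end{enumerate}
\end{theorem}

Our conformal arguments start from the expression for $\cF$ on a conformal class given in \cite{GZ}. We observe that it is the energy of a modified scalar curvature in the sense of Gursky--LeBrun \cite{GL} and Itoh \cite{Itoh}, after which the classical methods apply. Theorem \ref{thm:yamabe}(2) rests on the stability theory of metrics with parallel spinors \cite{DWW,AKWW,Haslhofer}. The splitting of transverse-traceless tensors used for Theorem \ref{thm:yamabe}(3) goes back to Alexandrov--Semmelmann \cite{AS}, and Sol\'e-Farr\'e \cite{SF} studies an index for a different, Hitchin-type functional. The families of $3$-forms in Theorem \ref{thm:examples} are familiar from other problems, see for instance \cite{CMS,FMR}. The new point is that they contain static structures.

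One part of the Riemannian picture is not settled here. We do not know whether every static structure with $\lambda>0$ minimizes $\tF$ in its conformal class, or even whether it must satisfy $\mu_1\geq\frac73\lambda$.

\section{Preliminaries in $G_2$-geometry}

We use the conventions of \cite{GZ}. Unless otherwise indicated, the facts in this section can be found there; see also \cite{flows1,flows2}. We write $\psi=*\varphi$ and $\Delta=\nabla_i\nabla_i$, and $\mathcal S^2$ is the space of symmetric $2$-tensors.

\subsection{Contraction identities and torsion}
We will use
\begin{equation}\label{eqn:contract}
\begin{gathered}
\varphi_{ijp}\varphi_{klp}=g_{ik}g_{jl}-g_{il}g_{jk}-\psi_{ijkl},\\
\varphi_{ijk}\psi_{abjk}=-4\varphi_{iab},\qquad \psi_{ijkl}\psi_{ajkl}=24g_{ia}.
\end{gathered}
\end{equation}
For a $2$-tensor $A$ and a $1$-form $X$ put
\begin{gather*}
\Vop(A)_k=A_{ij}\varphi_{ijk},\qquad \Pop(A)_{ij}=A_{ab}\psi_{abij},\\
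(\curl A)_{ij}=\nabla_aA_{bi}\varphi_{abj},\qquad (\curl X)_k=\nabla_aX_b\varphi_{abk},\\
(A\diamond\varphi)_{ijk}=A_{ip}\varphi_{pjk}+A_{jp}\varphi_{ipk}+A_{kp}\varphi_{ijp},
\end{gather*}
and define $A\diamond\psi$ in the same way. The space $\Omega^2_{14}$ consists of the $2$-forms $\alpha$ with $\Vop\alpha=0$. These satisfy $\Pop\alpha=2\alpha$ and $\alpha\diamond\varphi=0$. For $h\in\mathcal S^2$, \eqref{eqn:contract} gives
\begin{equation}\label{eqn:Vcurl}
\tr\curl h=0,\qquad \Vop(\curl h)=\nabla\tr h-\Div h.
\end{equation}

The torsion is defined by $\nabla_p\varphi_{ijk}=T_{pl}\psi_{lijk}$, so that $d\varphi=T\diamond\psi$. We abbreviate
$$\tau=\tr T,\qquad V=\Vop T.$$
The $G_2$-Bianchi identity $\nabla_iT_{jk}-\nabla_jT_{ik}=(T_{ia}T_{jb}+\frac12R_{ijab})\varphi_{abk}$ implies
\begin{gather}
\scal=-2\Div V+\tau^2+|V|^2-|T|^2,\label{eqn:scal}\\
\Div T^t=\nabla\tau+T(V),\qquad \curl V=\nabla\tau-\Div T+T^t(V).\label{eqn:divT}
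\end{gather}
Contracting it with $\varphi_{ikl}$ and using \eqref{eqn:contract}, we also obtain
\begin{equation}\label{eqn:ric}
\ric=\curl(T^t)-\nabla V+\tau T-T\circ T,
\end{equation}
where $(A\circ B)_{ij}=A_{ip}B_{pj}$.

\subsection{The first variation}
We identify the variation $\dot\varphi=h\diamond\varphi+X\lrcorner\psi$ with the pair $(h,X)\in\mathcal S^2\times\Omega^1$. It induces
\begin{equation}\label{eqn:var}
\dot g=2h,\qquad \dot T=\curl h+\nabla X+T\circ h+T\circ(X\lrcorner\varphi).
\end{equation}
The variation $\mathcal L_Y\varphi$ corresponds to $(\frac12\mathcal L_Yg,-\frac12\curl Y+Y\lrcorner T)$.

By \eqref{eqn:scal}, the integrand $\Fop$ of $\cF$ has the two further forms
\begin{equation}\label{eqn:F}
\Fop=-\frac13\Div V-\frac12|T|^2+\frac16|V|^2=\frac23\Div V+\frac12\scal-\frac12\tau^2-\frac13|V|^2.
\end{equation}
The first variation of $\cF$ is $\int_M(\langle P_1,h\rangle+\langle P_2,X\rangle)d\mu$, where $P_1=\hat P_1+\Fop g$ and
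\begin{equation}\label{eqn:P}
\begin{aligned}
\hat P_1&=-\ric-\frac13\mathcal L_Vg-\frac23\big(T\circ(V\lrcorner\varphi)\big)_\sym+\tau T_\sym,\\
P_2&=\frac23\Div T+\frac13\nabla\tau+\frac13\tau V.
\end{aligned}
\end{equation}
A structure is static if and only if $P_1=\lambda g$ and $P_2=0$. In that case we denote the second variation of $\tF$ by $\cH$. Rescalings and the deformations $\mathcal L_Y\varphi$ lie in the kernel of $\cH$.

\subsection{$G_2$-transverse-traceless deformations}
Define
\begin{align*}
\Lop(h,X)&=\Div h+\tfrac12\curl X-\tfrac12X\lrcorner\Pop(T)-T(X),\\
\Kop(Y)&=\big(-\tfrac12\mathcal L_Yg+\tfrac17(\Div Y)g,\ \tfrac12\curl Y-Y\lrcorner T\big).
\end{align*}
The $G_2$-transverse-traceless deformations form the space $\mathcal T=\ker\Lop\cap\ker\tr$. For every $G_2$-structure, $\Lop\circ\Kop$ is elliptic and self-adjoint with kernel $\ker\Kop$, and there is an $L^2$-orthogonal decomposition \cite[Proposition 5.2]{GZ}
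\begin{equation}\label{eqn:split}
\mathcal S^2\times\Omega^1=\{(fg,0)\}\oplus\operatorname{Im}\Kop\oplus\mathcal T.
\end{equation}

\section{The $G_2$-Hilbert functional in a conformal class}

\subsection{A modified scalar curvature}
Let $T'=T-\frac16V\lrcorner\varphi$ be the torsion with its $\Omega^2_7$-component removed, and set
$$W=\tau^2+4|T'|^2\geq0,\qquad \Sop=\scal-W.$$

\begin{lemma}\label{lemma:S}
We have $\Sop=2\tr P_1$ and $10\cF(\varphi)=\int_M\Sop\,d\mu$. For smooth $v>0$, the structure $v^{6/5}\varphi$ has metric $v^{4/5}g$, its function $W$ equals $v^{-4/5}W$, and
\begin{gather}
\Sop(v^{6/5}\varphi)=v^{-9/5}\Big(-\frac{24}5\Delta v+\Sop v\Big),\label{eqn:Sconf}\\
10\,\tF(v^{6/5}\varphi)=\|v\|_{L^{14/5}}^{-2}\int_M\Big(\frac{24}5|\nabla v|^2+\Sop v^2\Big)d\mu.\label{eqn:quotient}
\end{gather}
\end{lemma}

\begin{proof}
Since $|T'|^2=|T|^2-\frac16|V|^2$, \eqref{eqn:scal} gives
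$$\Sop=-2\Div V-5|T|^2+\frac53|V|^2.$$
The trace of \eqref{eqn:P}, with $\tr(T\circ(V\lrcorner\varphi))=-|V|^2$, shows that $2\tr P_1$ is the same expression. By \eqref{eqn:F}, its integral is $10\cF$.

The torsion of $e^{3f}\varphi$ is $e^f(T+\nabla f\lrcorner\varphi)$, see \cite[Proposition 6.7]{GZ}. Hence $\tau$ is multiplied by $e^{-f}$, $T'$ by $e^f$ and $W$ by $e^{-2f}$. Put $v=e^{5f/2}$. Then \eqref{eqn:Sconf} follows from the transformation law of the scalar curvature, and \eqref{eqn:quotient} follows by integration.
\end{proof}

The critical points of $\tF$ on a conformal class are therefore the structures with constant $\Sop$, and a static structure has $\Sop=14\lambda$. This gives an obstruction, which explains why the manifolds in Theorem \ref{thm:examples}(2) and (3) carry positive scalar curvature.

\begin{corollary}
A static structure with $\lambda\geq0$ is torsion-free, unless its metric is conformal to one of positive scalar curvature.
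\end{corollary}

\begin{proof}
We have $\scal=14\lambda+W\geq0$. If $\scal\not\equiv0$, the conformal Laplacian is positive. If $\scal\equiv0$, then $\lambda=0$, so $0=\cF=-\int_M(\frac13|T|^2+\frac16\tau^2)d\mu$.
\end{proof}

\subsection{Conformal deformations of static structures}

\begin{proposition}\label{prop:global}
Suppose that $\varphi$ has unit volume and that $\Sop$ is a non-positive constant. Then \eqref{eqn:gap} holds, and up to scaling $\varphi$ is the only structure in $[\varphi]$ with constant $\Sop$.
\end{proposition}

\begin{proof}
If $\int_Mv^{14/5}d\mu=1$, then $\int_Mv^2d\mu\leq1$ by H\"older's inequality. By \eqref{eqn:quotient},
$$\tF(v^{6/5}\varphi)-\tF(\varphi)=\frac{12}{25}\int_M|\nabla v|^2d\mu+\frac{|\Sop|}{10}\Big(1-\int_Mv^2d\mu\Big),$$
which proves \eqref{eqn:gap}. Suppose that $v^{6/5}\varphi$ also has constant $\Sop$. Multiplying \eqref{eqn:Sconf} by $v^{9/5}$ and integrating shows that this constant is non-positive. Hence $v^{6/5}\varphi$ is also a minimum, and \eqref{eqn:gap} forces $v$ to be constant.
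\end{proof}

\begin{proposition}\label{prop:local}
Let $\varphi$ be static of unit volume. If $\int_Mf\,d\mu=0$, then
\begin{equation}\label{eqn:Hconf}
\cH\big((fg,0),(fg,0)\big)=\int_M\big(6|\nabla f|^2-14\lambda f^2\big)d\mu.
\end{equation}
If $\mu_1>\frac73\lambda$, then $\varphi$ is a local minimum of $\tF$ on $[\varphi]$ in the $C^0$ topology.
\end{proposition}

\begin{proof}
After scaling, a nearby conformal structure is $v^{6/5}\varphi$, where $v=1+w$, $\int_Mw\,d\mu=0$ and $\epsilon=\|w\|_{C^0}$ is small. Taylor's formula gives $\|v\|^2_{L^{14/5}}=1+(\frac95+O(\epsilon))\|w\|_{L^2}^2$. By \eqref{eqn:quotient},
$$10\|v\|^2_{L^{14/5}}\big(\tF(v^{6/5}\varphi)-\tF(\varphi)\big)=\frac{24}5\|\nabla w\|^2_{L^2}-14\lambda\Big(\frac45+O(\epsilon)\Big)\|w\|_{L^2}^2.$$
The right-hand side is non-negative for small $\epsilon$ if $\mu_1>\frac73\lambda$. The choice $w=\frac52tf$ produces the variation $(fg,0)$ and gives \eqref{eqn:Hconf}.
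\end{proof}

\section{The second variation of $\tF$}

The computation in \cite{GZ} uses $T=cg$ throughout. For the saddle property it is enough to know the terms of highest order, and these are the same at every static structure. In this section $\|\cdot\|$ is the $L^2$ norm. For $u=(h,X)$ we write $a\approx b$ if $|a-b|\leq C\|u\|(\|u\|+\|\nabla u\|)$, with $C$ depending only on $\varphi$.

\subsection{The highest order terms}

\begin{proposition}\label{prop:garding}
Let $\varphi$ be static of unit volume, and let $u=(h,X)$ with $\tr h=0$. Then
$$\cH(u,u)\approx-\|\nabla u\|^2+\frac43\|\Lop u\|^2.$$
\end{proposition}

\begin{proof}
Put $\omega=h\diamond\varphi+X\lrcorner\psi$ and $\varphi_t=\varphi+t\omega$. The volume is stationary at $t=0$, so $\cH(u,u)$ is the second derivative of $\cF-\lambda\vol$ along $\varphi_t$. The second derivative of the volume is $O(\|u\|^2)$.

Let $\nabla$ be the fixed Levi-Civita connection of $g$. The torsion of $\varphi_t$ is linear in $\nabla\varphi_t=\nabla\varphi+t\nabla\omega$, with coefficients that are smooth pointwise functions of $\varphi_t$. By \eqref{eqn:F}, $\cF(\varphi_t)$ is thus the integral of a quadratic form in $\nabla\varphi_t$ with such coefficients. In its second derivative, all terms are $O(|\omega|^2+|\omega||\nabla\omega|)$ except the one in which both derivatives fall on $\nabla\varphi_t$. By \eqref{eqn:var},
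$$\cH(u,u)\approx-\|E\|^2+\frac13\|\Vop E\|^2,\qquad E=\curl h+\nabla X.$$

Moreover, $\Vop E=\curl X-\Div h$ by \eqref{eqn:Vcurl}. We now integrate by parts. Commuting derivatives and differentiating $\varphi$ or $\psi$ only produce terms $\approx0$, so
\begin{gather*}
\|\curl h\|^2=\int_M\nabla_ah_{bi}\nabla_ph_{qi}(g_{ap}g_{bq}-g_{aq}g_{bp}-\psi_{abpq})d\mu\approx\|\nabla h\|^2-\|\Div h\|^2,\\
\int_M\langle\curl h,\nabla X\rangle d\mu\approx\int_M\nabla_ih_{bi}\varphi_{abj}\nabla_aX_j\,d\mu=-\int_M\langle\Div h,\curl X\rangle d\mu.
\end{gather*}
Therefore
\begin{align*}
\cH(u,u)&\approx-\|\nabla u\|^2+\|\Div h\|^2+2\int_M\langle\Div h,\curl X\rangle d\mu+\frac13\|\curl X-\Div h\|^2\\
&=-\|\nabla u\|^2+\frac43\big\|\Div h+\tfrac12\curl X\big\|^2.
\end{align*}
Finally, $\Div h+\frac12\curl X$ differs from $\Lop u$ by terms of order zero.
\end{proof}

\begin{lemma}\label{lemma:infinite}
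The space $\mathcal T$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Let $X_j$ be the normalized gradients of an orthogonal sequence of non-constant Laplace eigenfunctions. They are $L^2$-orthonormal and $\curl X_j=0$, so $\Lop(0,X_j)$ is bounded in $L^2$. By \eqref{eqn:split}, $(0,X_j)=u_j+\Kop Y_j$ with $u_j\in\mathcal T$ and $Y_j\perp\ker\Kop$.

Since $\Lop\Kop Y_j=\Lop(0,X_j)$, ellipticity bounds $Y_j$ in $H^2$. After passing to a subsequence, $\Kop Y_j$ converges in $L^2$. Then $u_j$ is a bounded sequence in $\mathcal T$ with no $L^2$-convergent subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eqn:Hconf}, $\cH$ is positive definite on the deformations $(fg,0)$ with $f$ orthogonal to the finitely many eigenfunctions of $-\Delta$ with eigenvalue at most $\frac73|\lambda|$.

By Proposition \ref{prop:garding}, there is $C_1>0$ such that
$$\cH(u,u)\leq-\frac12\|\nabla u\|^2+C_1\|u\|^2\qquad\text{for all }u\in\mathcal T.$$
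Let $Z$ be the finite-dimensional span of the eigensections of $\nabla^*\nabla$ in $\mathcal S^2\times\Omega^1$ with eigenvalue at most $4C_1$. Then $\cH$ is negative definite on $\mathcal T\cap Z^\perp$. This space has finite codimension in $\mathcal T$, so it is infinite-dimensional by Lemma \ref{lemma:infinite}. This proves (1).

Assertion (2) is Proposition \ref{prop:global} with $\Sop=14\lambda$. Assertion (3) follows from Proposition \ref{prop:local}, taking a first eigenfunction in \eqref{eqn:Hconf} when $\mu_1<\frac73\lambda$.\qed

\section{New static $G_2$-structures}\label{sec:examples}

The next three subsections prove the three parts of Theorem \ref{thm:examples}. We will use that a unit $1$-form $e$ and an $SU(3)$-structure $(\omega,\Omega)$ on $\ker e$ define a $G_2$-structure
\begin{equation}\label{eqn:su3}
\varphi=e\wedge\omega+\re\Omega,\qquad \pm\psi=\frac12\omega^2-e\wedge\im\Omega.
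\end{equation}
The sign depends on the orientation convention and plays no role below.

\subsection{Circle bundles over K\"ahler--Einstein threefolds}
Scale the K\"ahler--Einstein manifold $(Z,g_Z,\omega)$ so that its Ricci tensor is $-10g_Z$. On the unit circle bundle of $K_Z$, the normalized tautological $(3,0)$-form satisfies $d\Omega=i\vartheta\wedge\Omega$, where $d\vartheta=-10\omega$ is the Ricci form. With $e=-\vartheta/5$ we have $de=2\omega$, and \eqref{eqn:su3} satisfies
$$d\psi=0,\qquad d\varphi=2\omega^2+5e\wedge\im\Omega=\pm(g_Z-8e\otimes e)\diamond\psi.$$
The first equation says that $T$ is symmetric, so $V=0$. The map $h\mapsto h\diamond\psi$ is injective on symmetric tensors, hence $T=\pm(g_Z-8e\otimes e)$ and $\tau=\mp2$. By \eqref{eqn:divT}, $\Div T=0$, so $P_2=0$.

O'Neill's formulas give $\ric=-12g_Z+6e\otimes e$. Therefore
$$\hat P_1=-\ric+\tau T=10g,\qquad \Fop=-\tfrac12|T|^2=-35.$$
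Thus $\varphi$ is static with $\lambda=-25$. Its metric is not Einstein.

\subsection{A critical point of $\cF$ with torsion}
Let $g$ be the product of the unit sphere $S^3=SU(2)$ and a flat torus $T^4$. Choose a left-invariant orthonormal frame $e_1,\dots,e_7$ with $e_1,e_2,e_3$ tangent to $S^3$ and $\nabla_{e_i}e_j=\epsilon_{ijk}e_k$ for $i,j\leq3$. All other covariant derivatives of the frame vanish. Let $\varphi$ be a $G_2$-structure that induces $g$, has constant coefficients in this frame, and satisfies
$$\varphi(e_1,e_2,e_3)=0.$$
Such a structure is obtained by ordering a standard frame suitably. We claim that $P_1=0$ and $P_2=0$.

Let $\times$ be the cross product of $\varphi$, let $\pi$ be the projection onto $TS^3$, and let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. By \eqref{eqn:contract}, the vector
$$\xi=e_i\times(e_j\times e_k)=-\psi(\cdot,e_1,e_2,e_3)$$
is independent of the permutation and tangent to $T^4$. In particular it is parallel. Since $e_j\times e_k$ is a unit vector orthogonal to $e_i$, we have $|\xi|=1$ and $e_j\times e_k=\xi\times e_i$.

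We have $\nabla_{e_i}\varphi=-(e^j\wedge e^k)\diamond\varphi$. For any $2$-form $\beta$, \eqref{eqn:contract} gives $(\beta\diamond\varphi)_{abc}\psi_{qabc}=-12\Vop(\beta)_q$. Hence $T(e_i,\cdot)=e_j\times e_k$, that is,
$$T(X,Y)=\varphi(\xi,\pi X,Y).$$
It follows that
\begin{gather*}
\tau=0,\qquad |T|^2=3,\qquad V=\sum_{i\leq3}e_i\times(\xi\times e_i)=3\xi,\\
T\circ(V\lrcorner\varphi)=-3g_{S^3},\qquad \Div T=\sum_{i\leq3}\psi(\xi\times e_i,\xi,e_i,\cdot)=0.
\end{gather*}
In the last equation we used that $\xi$ and $\pi$ are parallel, and that $\psi(a\times b,a,b,\cdot)=0$.

Since $\ric=2g_{S^3}$ and $\mathcal L_Vg=0$, \eqref{eqn:P} gives $\hat P_1=0$ and $P_2=0$. Also $\Fop=-\frac32+\frac96=0$ by \eqref{eqn:F}. This proves the claim.

\subsection{Aloff--Wallach spaces}
Let $k_1,k_2,k_3$ be integers with sum $0$ and greatest common divisor $1$. The Aloff--Wallach space $N_k$ is the quotient of $SU(3)$ by the circle generated by $\operatorname{diag}(ik_1,ik_2,ik_3)$. Write the Maurer--Cartan form of $SU(3)$ as
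$$\begin{pmatrix}i\beta_1&\alpha_3&-\bar\alpha_2\\-\bar\alpha_3&i\beta_2&\alpha_1\\ \alpha_2&-\bar\alpha_1&i\beta_3\end{pmatrix},$$
and put
$$\omega_j=\frac i2\alpha_j\wedge\bar\alpha_j,\qquad \Omega_0=\alpha_1\wedge\alpha_2\wedge\alpha_3,\qquad \eta=\frac16\sum_{\rm cyc}(k_2-k_3)\beta_1.$$
These forms descend to $N_k$. The structure equations
$$d\alpha_1=-i(\beta_2-\beta_3)\wedge\alpha_1+\bar\alpha_2\wedge\bar\alpha_3,\qquad d\beta_1=2(\omega_2-\omega_3),$$
and their cyclic permutations give
\begin{equation}\label{eqn:structure}
d\eta=\sum_jk_j\omega_j,\qquad d\omega_j=\im\Omega_0,\qquad d\Omega_0=4\sum_{\rm cyc}\omega_2\wedge\omega_3.
\end{equation}

For $\ell,x_1,x_2,x_3>0$ and $\theta\in\mathbb R/2\pi\mathbb Z$, let $\varphi$ be given by \eqref{eqn:su3} with
$$e=\ell\eta,\qquad\omega=\sum_jx_j\omega_j,\qquad\Omega=\sqrt{\sigma_3}\,e^{i\theta}\Omega_0.$$
Here $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of $x=(x_1,x_2,x_3)$.

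The group $G=SU(3)\times T^2$ acts transitively on $N_k$ by left and right multiplication. The isotropy representation is the sum of a trivial line and the three root planes of $T^2$. Hence the $G$-invariant $3$-forms are spanned by $\eta\wedge\omega_j$, $\re\Omega_0$ and $\im\Omega_0$, and our family is an open subset of this space.

\begin{lemma}\label{lemma:AW}
Put $f_j=\ell k_j/x_j$, $m=\frac12\sum_jf_j$ and $D=2\sigma_1/\sqrt{\sigma_3}$. Then
\begin{equation}\label{eqn:FAW}
\Fop=\frac{\mathsf Q(x)-\ell^2\mathsf N(x)}{\sigma_3}-\frac16(D\cos\theta+3m)^2,
\end{equation}
where $\mathsf Q=8\sigma_2-\frac73\sigma_1^2$ and $\mathsf N=-\frac12\sum_{\rm cyc}k_2k_3x_1$.
\end{lemma}

\begin{proof}
Let $\hat\omega_j=x_j\omega_j$. By \eqref{eqn:structure},
$$d\varphi=\sum_{\rm cyc}\Big(f_2+f_3+\frac{4x_1\cos\theta}{\sqrt{\sigma_3}}\Big)\hat\omega_2\wedge\hat\omega_3-\frac D2\,e\wedge(\cos\theta\im\Omega-\sin\theta\re\Omega).$$
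In general $d\varphi=\frac47\tau\psi+\frac12V\wedge\varphi$ modulo $\Omega^4_{27}$, see \cite{Bryant,flows1}. Here $V$ is a constant multiple of $e$ by invariance, so $\Div V=0$. We pair $d\varphi$ with $\psi$ and with $e\wedge\varphi$, in the inner product on forms for which $|\psi|^2=7$ and $|\re\Omega|^2=|\im\Omega|^2=4$. This gives
$$\tau^2=(m+D\cos\theta)^2,\qquad|V|^2=D^2\sin^2\theta.$$

The metric is a Riemannian submersion with geodesic circle fibres over the flag manifold $SU(3)/T^2$, with base metric $\sum x_j|\alpha_j|^2$. The formula for the scalar curvature of a homogeneous space and O'Neill's formula \cite[Chapters 7 and 9]{besse} give
$$\scal=\frac{12\sigma_2-2\sum_jx_j^2}{\sigma_3}-\frac12\sum_jf_j^2.$$
We substitute in the last expression of \eqref{eqn:F} and complete the square in $\cos\theta$:
$$\Fop=\frac{\mathsf Q}{\sigma_3}+m^2-\frac14\sum_jf_j^2-\frac16(D\cos\theta+3m)^2.$$
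Finally, $m^2-\frac14\sum_jf_j^2=\frac12\sum_{\rm cyc}f_2f_3=-\ell^2\mathsf N/\sigma_3$.
\end{proof}

\begin{proposition}\label{prop:AW}
The family contains a static structure with $\lambda>0$. If $k_1k_2k_3\neq0$, this structure satisfies $\mu_1>\frac73\lambda$.
\end{proposition}

\begin{proof}
By scale invariance we may assume that $\sigma_1=3$. Write $x=(1,1,1)+y$ with $\sum y_j=0$, so that $\mathsf Q=3-4|y|^2$. On the disc $\{\mathsf Q\geq0\}$ we have $x_j\geq1-\sqrt{2/3}\,|y|\geq1-1/\sqrt2$.

The function $\mathsf N$ is also positive on this disc. Indeed, let $n=-(k_2k_3,k_3k_1,k_1k_2)$. Since $\sum k_j=0$, the number $s=\sum n_j$ equals $\frac12\sum k_j^2>0$, and $|n|^2=s^2$. The component of $n$ orthogonal to $(1,1,1)$ thus has length $\sqrt{2/3}\,s$, and
$$2\mathsf N=s+\langle n,y\rangle\geq s(1-1/\sqrt2).$$

On our family, $\tF$ is a positive constant times $(\ell\sigma_3)^{2/7}\Fop$. This function is continuous on the compact set
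$$\{(x,\ell,\theta):\ \sigma_1=3,\ \ \mathsf Q\geq0,\ \ \ell\geq0,\ \ \ell^2\mathsf N\leq\mathsf Q\}.$$
By \eqref{eqn:FAW}, it is non-positive on the boundary. It is positive for $x=(1,1,1)$, $\theta=\pi/2$ and small $\ell>0$, since then $m=0$. Hence it has a positive interior maximum $\varphi$.

At this point the first variation of $\tF$ vanishes in all $G$-invariant directions. With $\lambda=\frac57\Fop>0$, the pair $(P_1-\lambda g,P_2)$ is such a direction, and the first variation along it is a positive multiple of its squared $L^2$ norm. Therefore $\varphi$ is static. This is the principle of symmetric criticality \cite{Palais}.

For the eigenvalue estimate, suppose that $x_3$ is the largest of the $x_j$. Then
$$\mathsf Q=8x_1x_2-\frac87(x_1+x_2)^2-\frac73\Big(x_3-\frac57(x_1+x_2)\Big)^2\leq\frac{24}7x_1x_2,$$
so $\frac73\lambda=\frac53\Fop\leq\frac{40}{7x_3}$.

Let $X_j,Y_j$ be the left-invariant fields on $SU(3)$ dual to $\re\alpha_j,\im\alpha_j$. A function $u$ on $N_k$ satisfies $|\nabla u|^2\geq x_3^{-1}\sum_j(|X_ju|^2+|Y_ju|^2)$. Consider the irreducible representation of highest weight $\varpi=a\varpi_1+b\varpi_2$. Normalize the roots to have squared length $2$, and let $\rho$ be the half-sum of the positive roots. By Casimir's formula, $-\sum_j(X_j^2+Y_j^2)$ acts on a vector of weight $w$ by
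$$2\big(|\varpi|^2+2\langle\varpi,\rho\rangle-|w|^2\big)\geq4(a+b).$$
If $k_1k_2k_3\neq0$, the standard representation and its dual have no vector fixed by the isotropy circle. So $a+b\geq2$ for all non-trivial representations in the Peter--Weyl decomposition of $L^2(N_k)$. Hence $\mu_1\geq8/x_3>\frac73\lambda$.
\end{proof}

Torsion-free and nearly $G_2$-structures have $\lambda\leq0$, so this completes the proof of Theorem \ref{thm:examples}. Since $H^4(N_k;\mathbb Z)$ has order $\frac12\sum k_j^2$ \cite{AW}, static structures with $\lambda>0$ exist on infinitely many homotopy types.

\subsection{Flows of $G_2$-structures}
The two flows of \cite{GZ} are
$$\frac{\partial\varphi}{\partial t}=\hat P_1\diamond\varphi+P_2\lrcorner\psi,\qquad\frac{\partial\varphi}{\partial t}=\tilde P_1\diamond\varphi+P_2\lrcorner\psi,$$
where $\tilde P_1=P_1-\frac13(\tr P_1)g$.

\begin{corollary}\label{cor:flows}
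If $\varphi$ is one of the structures of Theorem \ref{thm:examples}, then $(1-\frac45\lambda t)^{3/2}\varphi$ solves the first flow and $(1-\frac83\lambda t)^{3/2}\varphi$ solves the second. In particular, both flows have a fixed point with non-zero torsion on $S^3\times T^4$, and both form a finite-time singularity on every Aloff--Wallach space.
\end{corollary}

\begin{proof}
In all the examples $\Fop$ is the constant $\frac75\lambda$. Hence $\hat P_1=-\frac25\lambda g$ and $\tilde P_1=-\frac43\lambda g$. Both tensors are unchanged under constant rescaling of $\varphi$, and $g\diamond\varphi=3\varphi$.
\end{proof}

\section{The $G_2$-Yamabe constant}\label{sec:yamabe}

In this section we prove Theorem \ref{thm:yamabe}.

\subsection{Existence of minimizers}
Let $Y(g)$ be the usual Yamabe constant, which is the infimum of the right-hand side of \eqref{eqn:quotient} with $\scal$ in place of $\Sop$. We use two classical results, see \cite{Aubin,LP}. First, $Y(g)\leq Y(S^7)$, and $Y(g)$ is attained by a smooth positive function $v_0$. Second, for any smooth function in place of $\Sop$, the infimum is attained by a smooth positive function whenever it is less than $Y(S^7)$.

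If $W\equiv0$, then $10\cY(\varphi)=Y(g)$ and $v_0$ is a minimizer. Otherwise, testing \eqref{eqn:quotient} with $v_0$ gives
\begin{equation}\label{eqn:strict}
10\,\cY(\varphi)<Y(g)\leq Y(S^7),
\end{equation}
and the second result applies. This proves Theorem \ref{thm:yamabe}(1).

\subsection{Torsion-free structures}
Suppose that $Y(g)\leq0$. By the previous subsection $\cY(\varphi)\leq0$, and equality forces $W\equiv0$ and $Y(g)=0$. In that case we pass to the scalar flat structure in $[\varphi]$. It has $W\equiv0$ by Lemma \ref{lemma:S}, hence $\Sop=0$ and
$$0=\cF=-\int_M\Big(\frac13|T|^2+\frac16\tau^2\Big)d\mu.$$
So this structure is torsion-free. Conversely, $\cY=0$ on the conformal class of a torsion-free structure, by \eqref{eqn:gap}.

If $M$ has no metric of positive scalar curvature, then $Y(g)\leq0$ for all $g$. It remains to show that $Y(g)\leq0$ near the metric $g_0$ of a torsion-free structure.

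A Ricci-flat metric with a parallel spinor is linearly stable \cite{DWW}, and its infinitesimal Ricci-flat deformations are integrable \cite{AKWW}. Under these two conditions, the lowest eigenvalue of $-4\Delta+\scal$ is non-positive for all metrics in a $C^{2,\alpha}$-neighbourhood of $g_0$ \cite[Theorem A]{Haslhofer}. In particular, no metric in this neighbourhood has positive scalar curvature. As $g\to g_0$ smoothly, the positive first eigenfunction $v$ of the conformal Laplacian, normalized to have mean $1$, converges smoothly to $1$. If $Y(g)>0$ for some $g$ close to $g_0$, then $v^{4/5}g$ would lie in the neighbourhood and have positive scalar curvature. This proves Theorem \ref{thm:yamabe}(2).

\subsection{Nearly $G_2$-structures}
Let $T=g$, so that $\ric=6g$. Up to a positive factor, which we omit, \cite[Theorem 6.1]{GZ} states that on deformations with $\int_M\tr h\,d\mu=0$ the form $\cH$ is represented by
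\begin{align*}
K_1(h,X)&=\Delta_Lh-\tfrac23\mathcal L_{\tilde B}g+\tfrac13(\Div\Div h-\Delta\tr h)g+\tfrac56\mathcal L_Xg\\
&\quad+7(\curl h)_\sym-2(\Div X)g+5h,\\
K_2(h,X)&=\Delta X+\tfrac23\curl\tilde B-3\Div h+2\nabla\tr h+\tfrac{11}3\curl X+12X.
\end{align*}
Here $\tilde B=\Div h-\frac14\nabla\tr h+\frac12\curl X-X$, and $\Delta_L=\Delta+\cdots$ is the Lichnerowicz Laplacian. The operators $K_1$ and $K_2$ are the linearizations of $P_1-\lambda g$ and $P_2$. The reduced Hessian is
$$\cH_{\rm red}(u)=\inf_{f\in C^\infty(M)}\cH\big(u+(fg,0),u+(fg,0)\big).$$

Call a symmetric $2$-tensor TT if it is trace-free and divergence-free. Every symmetric $2$-tensor is the sum of a TT tensor, a multiple of $g$ and a tensor $\mathcal L_Yg$. Hence, modulo the kernel of $\cH$, every deformation has the form
$$(fg,\nabla w)+(0,X)+(h,0),$$
where $f$ and $w$ have mean zero, $\Div X=0$, and $h$ is TT.

On $1$-forms, $\curl$ is symmetric, and \eqref{eqn:contract} gives
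\begin{equation}\label{eqn:curl2}
\Div\curl X=0,\qquad\curl\curl X+4\curl X=\nabla\Div X-\Delta X+6X.
\end{equation}
The formulas above now show that $K_2(h,0)=0$, that $K_2(0,X)$ is divergence-free, and that
\begin{equation}\label{eqn:trK}
\tr K_1(h,0)=\tr K_1(0,X)=0.
\end{equation}
The three summands are therefore $\cH$-orthogonal, and we treat them in turn.

\begin{lemma}\label{lemma:scalar}
For every function $w$, $\cH_{\rm red}(0,\nabla w)\leq0$.
\end{lemma}

\begin{proof}
We have $K_2(fg,0)=11\nabla f$ and $K_2(0,\nabla w)=\nabla(\Delta w+18w)$. Together with \eqref{eqn:Hconf}, this shows that $\cH$ splits over the Laplace eigenspaces. For the eigenvalue $\mu>0$ it is given, in the variables $(f,w)$, by the matrix
$$\begin{pmatrix}6\mu+35&11\mu\\11\mu&\mu(18-\mu)\end{pmatrix}.$$
The determinant is $-6\mu(\mu+15)(\mu-7)$. It is non-positive, since $\mu\geq7$ by Lichnerowicz's estimate. Hence the minimum over $f$ is non-positive.
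\end{proof}

\begin{lemma}\label{lemma:vector}
The divergence-free $1$-forms have an orthonormal basis of eigenforms of $\curl$, in which $\cH$ is diagonal. An element with $\curl X=\nu X$ has $\cH>0$ if and only if $2\leq\nu<\frac92$.
\end{lemma}

\begin{proof}
By \eqref{eqn:curl2}, $\curl$ preserves the divergence-free forms and commutes with $\Delta$ on them, which gives the basis. If $\curl X=\nu X$, then $\Delta X=(6-\nu^2-4\nu)X$ and $\tilde B=(\frac\nu2-1)X$. Hence
$$K_2(0,X)=-\tfrac13(\nu+6)(2\nu-9)X.$$
Moreover, $0\leq\frac12\int_M|\mathcal L_Xg|^2d\mu=\int_M(|\nabla X|^2-6|X|^2)d\mu$. So $\nu^2+4\nu\geq12$, which means that $\nu\geq2$ or $\nu\leq-6$.
\end{proof}

By \eqref{eqn:Vcurl}, a TT tensor $h$ satisfies $\curl h=Qh+Bh$, where $Qh$ is symmetric and trace-free and $Bh\in\Omega^2_{14}$.

\begin{lemma}\label{lemma:tensor}
The TT tensors have an orthonormal basis of eigentensors of $Q$, in which $\cH$ is diagonal. An element with $Qh=qh$ has $\cH>0$ if and only if $1<q<2$, and in that case $\curl h=qh$.
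\end{lemma}

\begin{proof}
Consider the variation $(h,0)$. By \eqref{eqn:var}, the derivative of $T-g$ is $k+\beta$, where $k=(Q-1)h$ and $\beta=Bh$. In particular $\dot\tau=0$ and $\dot V=0$. Linearizing \eqref{eqn:divT} gives $\Div(k-\beta)=\Div(k+\beta)=0$, so $Q$ preserves the TT tensors. The variation of $\ric$ is $-\Delta_Lh$, so linearizing \eqref{eqn:ric} gives
\begin{equation}\label{eqn:weitz}
-\Delta_Lh-12h=\curl(k-\beta)+5(k+\beta).
\end{equation}

Let $\alpha\in\Omega^2_{14}$. Contract $(\alpha\diamond\varphi)_{abi}=0$ with $\nabla_a\beta_{bi}$, and differentiate $\beta_{bi}\varphi_{jbi}=0$. This gives
$$2\langle\curl\beta,\alpha\rangle=-\alpha_{aj}\nabla_a\beta_{bi}\varphi_{jbi}=\alpha_{aj}\beta_{bi}\psi_{ajbi}=2\langle\alpha,\beta\rangle.$$
The $\Omega^2_{14}$-component of \eqref{eqn:weitz} therefore reads $Bk+4\beta=0$, that is,
\begin{equation}\label{eqn:BQ}
BQ=-3B.
\end{equation}

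Since $\nabla_a\varphi_{abj}=0$, we have $\int_M\langle\curl A,h'\rangle d\mu=\int_M\langle A^t,\curl h'\rangle d\mu$ for any $2$-tensor $A$ and any symmetric $h'$. So $Q$ is symmetric. We pair \eqref{eqn:weitz} with a TT tensor $h'$ and use $K_1(h,0)=(\Delta_L+7Q+5)h$ to obtain
\begin{equation}\label{eqn:HTT}
\cH\big((h,0),(h',0)\big)=-\int_M\Big(\langle(Q-1)(Q-2)h,h'\rangle+\langle Bh,Bh'\rangle\Big)d\mu.
\end{equation}

The operator $\Delta_L$ preserves the TT tensors because $g$ is Einstein. By \eqref{eqn:BQ} and \eqref{eqn:HTT}, it commutes with $Q$ on them. A common eigenbasis diagonalizes $\cH$. If $Qh=qh$, then $(q+3)Bh=0$ by \eqref{eqn:BQ}, and the last assertion follows from \eqref{eqn:HTT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yamabe}(3)]
An eigenform of $\curl$ with $\nu\neq0$ is divergence-free, by \eqref{eqn:curl2}. A symmetric tensor with $\curl h=qh$ and $q\neq0$ is TT, by \eqref{eqn:Vcurl}. The formula for $\iota$ now follows from Lemmas \ref{lemma:scalar}, \ref{lemma:vector} and \ref{lemma:tensor}. If $\mathcal L_Y\varphi=0$, then $\curl Y=2Y$, so a non-zero infinitesimal automorphism gives $\iota>0$.

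Suppose that $\iota>0$, and let $u$ be one of the eigendirections with $\cH(u,u)>0$. Take a path of structures tangent to $u$ and rescale it to a unit volume path $\varphi_t$. The mean of $\Sop_t$ is $\bar\Sop_t=10\tF(\varphi_t)$, which is negative for small $t$. By \eqref{eqn:trK} and Lemma \ref{lemma:S}, the derivative of $\Sop_t$ vanishes at $t=0$, so $|\Sop_t-\bar\Sop_t|\leq Ct^2$.

Let $v>0$ have $\|v\|_{L^{14/5}}=1$ and mean $\bar v$, with respect to $\varphi_t$. Then $\|v\|_{L^2}\leq1$, and the Poincar\'e inequality gives
$$\int_M\Sop_tv^2d\mu_t\geq\bar\Sop_t+\int_M(\Sop_t-\bar\Sop_t)(v^2-\bar v^2)d\mu_t\geq\bar\Sop_t-C't^2\|\nabla v\|_{L^2}.$$
Inserting this in \eqref{eqn:quotient} yields $\cY(\varphi_t)\geq\tF(\varphi_t)-C''t^4$. Since $\cH(u,u)>0$, the right-hand side exceeds $\tF(\varphi)=\cY(\varphi)$ for small $t\neq0$.
\end{proof}

\end{document}
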